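\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}

\title{The Raney distributions from a single residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that for real $p\ge1$ and $0\le r\le p$ the Raney numbers
$\frac{r}{mp+r}\binom{mp+r}{m}$ are the moments of a probability measure $\mu(p,r)$
with compact support in $[0,\infty)$. Each number is written as a residue, which is then
computed along a curve where $u^p/(u-1)$ is real. For $p>1$, $r>0$ this one step yields
the measure, its density and its support, whether $p$ is rational or not.
For rational $p$ we deduce the factorization of $\mu(p,r)$ into modified beta
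distributions and the formulas for its density in terms of the Meijer and
hypergeometric functions.
\end{abstract}

\maketitle

\section*{Introduction}

The \textit{Raney numbers} with real parameters $p,r$ are given by $A_0(p,r):=1$ and
\begin{equation}\label{raney}
A_m(p,r):=\frac{r}{m!}\prod_{i=1}^{m-1}(mp+r-i)
=\binom{mp+r}{m}-p\binom{mp+r-1}{m-1}
\end{equation}
for $m\ge1$. If $p\ge1$ and $0\le r\le p$, they are the moments of a compactly supported
probability measure $\mu(p,r)$ on $[0,\infty)$, the \textit{Raney distribution}.
For instance, $\mu(2,1)$ is the Marchenko--Pastur law.

M{\l}otkowski \cite{mlotkowski} proved this by means of free probability.
A second proof is due to M{\l}otkowski, Penson and \.{Z}yczkowski \cite{mpz}.
For rational $p>1$ they factor $A_m(p,r)$ by Gauss's multiplication formula and
represent $\mu(p,r)$ as a Mellin convolution of modified beta distributions. This also gives
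absolute continuity and, as in \cite{pz} for integer $p$, a Meijer function formula for the density.
Irrational $p$ are reached by a limit, which does not provide a density.
A third proof, by Liu and Pego \cite{liupego} (see also their corrigendum),
continues the generating function of the sequence to a Pick function and then uses the
integral representation of such functions.

Forrester and Liu \cite{forresterliu} found a trigonometric parametrization of the density
for all real $p>1$, extending the case $r=1$ due to Biane \cite{biane},
Haagerup and M\"oller \cite{haagerupmoller} and Neuschel \cite{neuschel}.
They take the existence of $\mu(p,r)$ from \cite{mlotkowski}, obtain an equation for its Stieltjes
transform by Lagrange inversion, identify the boundary values of the relevant solution
and apply Stieltjes inversion. For a related family with integer exponents, Gawronski, Neuschel and
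Stivigny \cite{gns} prove existence by integrating such a solution around its cut, after
a study of its Riemann surface.

The arguments based on generating functions must all control the inverse of a function such as
$f(u)=u^p/(u-1)$ on a cut plane. Here we observe that this inverse is not needed.
By (\ref{raney}), $A_m(p,r)$ is the residue of $-u^rf^{m-1}f'$ at $u=1$, and along an explicit
curve where $f$ is real the corresponding contour integral is already a moment integral.
The resulting proof of existence, absolute continuity and the shape of the support
(Theorem~\ref{thmmain}) uses only the residue theorem and the addition formula for the sine.
It involves no generating function, no analytic continuation, no criterion for moment sequences
and no approximation of $p$ by rationals.
In Sections~\ref{secmellin} and~\ref{secmeijer} we deduce the additional statements
of \cite{mpz} for rational $p$. There the ideas of forming beta factors and of inverting
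the Mellin transform come from \cite{mpz}, but knowing existence beforehand shortens the work.

What is offered as new is the proof, not the formulas. The curve is the one used in
\cite{biane,haagerupmoller,neuschel}, the density (\ref{density}) is that of \cite{forresterliu},
and the residue is the familiar one behind Lagrange's formula.
A close relative of our Theorem~\ref{thmmoments} is Mallows' integral,
see \cite[(1.2)]{eis} and also \cite{liupego}, which in the notation below gives
$\binom{mp}{m}=\frac{p}{\pi}\int_0^{\pi/p}\rho(\varphi)^m\,d\varphi$. We will not use it.

\section{Preliminaries}

For $p>1$ we put
\[
q:=p-1,\qquad c(p):=\frac{p^p}{q^q},\qquad f(u):=\frac{u^p}{u-1},
\]
and we set $c(1):=1$. Complex powers are principal ones on $\mathbb{C}\setminus(-\infty,0]$.
Consider the curve
\[
u(\varphi):=\frac{\sin p\varphi}{\sin q\varphi}\,e^{\ii\varphi},\qquad 0\le\varphi\le\pi/p.
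\]
It is smooth and runs through the open upper half-plane from $u(0)=p/q>1$ to $u(\pi/p)=0$.

\begin{lemma}\label{lemcurve}
The function $\rho(\varphi):=f(u(\varphi))$ is a decreasing diffeomorphism of $(0,\pi/p)$
onto $(0,c(p))$.
\end{lemma}

\begin{proof}
The addition formula for $\sin(p\varphi-\varphi)$ gives
$u(\varphi)-1=\frac{\sin\varphi}{\sin q\varphi}\,e^{\ii p\varphi}$.
So $u^p$ and $u-1$ have the same argument, and
\[
\rho(\varphi)=\frac{(\sin p\varphi)^p}{\sin\varphi\,(\sin q\varphi)^q}>0.
\]
The limits of $\rho$ at $0$ and $\pi/p$ are $c(p)$ and $0$.
Finally, $\rho'=f'(u)u'$ does not vanish: the only zero of
\begin{equation}\label{logder}
\frac{f'(u)}{f(u)}=\frac{p}{u}-\frac{1}{u-1}
\end{equation}
is the real point $p/q$, and $u'(\varphi)\ne0$ because $\arg u(\varphi)=\varphi$.
\end{proof}

We recall two standard facts. A compactly supported probability measure is determined by its moments.
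Next, for $0<\beta<\alpha$ let $B_{\alpha,\beta}$ be a \textit{beta variable}, with density
proportional to $t^{\beta-1}(1-t)^{\alpha-\beta-1}$ on $(0,1)$, and let $B_{\beta,\beta}:=1$. Then
\begin{equation}\label{beta}
\mathbb{E}B_{\alpha,\beta}^{\,s}=\frac{\Gamma(\beta+s)\Gamma(\alpha)}{\Gamma(\alpha+s)\Gamma(\beta)},
\qquad\operatorname{Re}s\ge0.
\end{equation}
In particular the $n$th moment is $(\beta)_n/(\alpha)_n$, where $(a)_n:=a(a+1)\cdots(a+n-1)$.

\section{Applying the residue theorem}

For $p>1$ and $r>0$, Lemma~\ref{lemcurve} allows us to define a continuous function on $(0,c(p))$ by
\begin{equation}\label{density}
W_{p,r}(x):=\frac{\im\big(u(\varphi)^r\big)}{\pi x}
=\frac{|u(\varphi)|^r\sin r\varphi}{\pi x},\qquad x=\rho(\varphi).
\end{equation}
It is integrable: $u(\varphi)$ is bounded and $|u|^p=x|u-1|$, so $W_{p,r}(x)=O(x^{r/p-1})$.

\begin{theorem}\label{thmmoments}
If $p>1$ and $r>0$ then
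\[
A_m(p,r)=\int_0^{c(p)}x^m\,W_{p,r}(x)\,dx,\qquad m=0,1,2,\ldots.
\]
\end{theorem}

\begin{proof}
By (\ref{logder}),
\[
g(u):=-u^rf(u)^{m-1}f'(u)=\frac{u^{mp+r}}{(u-1)^{m+1}}-p\,\frac{u^{mp+r-1}}{(u-1)^{m}}.
\]
The only pole of $g$ in $\mathbb{C}\setminus(-\infty,0]$ is $u=1$, and by (\ref{raney})
the residue there is $A_m(p,r)$.

Take $\psi<\pi/p$ so close to $\pi/p$ that $\varepsilon:=|u(\psi)|<1$.
Let $\gamma$ follow the curve from $u(0)$ to $u(\psi)$, and then the circle $|u|=\varepsilon$
clockwise to the point $\varepsilon$. This path goes from $p/q>1$ to $\varepsilon<1$ through the
upper half-plane, so together with its reversed mirror image it winds once around $1$.
As $g(\bar u)=\overline{g(u)}$, the residue theorem gives
\[
\pi A_m(p,r)=\im\int_\gamma g(u)\,du.
\]
The circular arc contributes $O(\varepsilon^{r})$. On the rest of $\gamma$ the variable
$x=f(u)$ is real and decreases from $c(p)$ to $\rho(\psi)$, while $g(u)\,du=-u^rx^{m-1}\,dx$. Hence
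\[
A_m(p,r)=\int_{\rho(\psi)}^{c(p)}x^m\,W_{p,r}(x)\,dx+O(\varepsilon^r),
\]
and we let $\psi\to\pi/p$.
\end{proof}

The main theorem is now a matter of the sign of $\sin r\varphi$.

\begin{theorem}\label{thmmain}
For real $p\ge1$ and $0\le r\le p$, the numbers $A_m(p,r)$ are the moments of exactly one
probability measure $\mu(p,r)$, and this measure is concentrated on $[0,c(p)]$.
If $p>1$ and $r>0$, it has the density $W_{p,r}$ and its support is the whole of $[0,c(p)]$.
\end{theorem}

\begin{proof}
If $p>1$ and $0<r\le p$ then $0<r\varphi<\pi$ in (\ref{density}), so $W_{p,r}>0$ on $(0,c(p))$.
By Theorem~\ref{thmmoments} the measure $W_{p,r}(x)\,dx$ has the required moments, including the
total mass $A_0(p,r)=1$. For $r=0$ take $\delta_0$. For $p=1$, $r>0$ we have
$A_m(1,r)=(r)_m/(1)_m$, so take the law of $B_{1,r}$.
Uniqueness follows from compactness of the support.
\end{proof}

\textbf{Remark.}
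If $r>p>1$ then $W_{p,r}(\rho(\varphi))<0$ for $\varphi$ slightly larger than $\pi/r$.
By the Weierstrass theorem $\int P^2W_{p,r}\,dx<0$ for some real polynomial $P$, so the sequence
is not positive definite. This necessity of $r\le p$ is known from \cite{mp}.

\section{Applying beta distributions}\label{secmellin}

In this section and the next one $p=k/l$ with integers $1\le l<k$, and $0<r\le p$.
Following \cite{mpz}, we put
\[
(\alpha_1,\ldots,\alpha_k):=
\left(\frac1l,\ldots,\frac ll,\ \frac{r+1}{k-l},\ldots,\frac{r+k-l}{k-l}\right),
\qquad\beta_j:=\frac{r+j-1}{k},
\]
where $1\le j\le k$. The \textit{modified beta distribution} $\mathbf{b}(\alpha,\beta,l)$ is the law of
$B_{\alpha,\beta}^{1/l}$, and the \textit{Mellin convolution} $\mu\circ\nu$ is the law of
the product of independent variables with laws $\mu$ and $\nu$.
Call a rearrangement $(\widetilde\alpha_j)$ of $(\alpha_j)$ \textit{admissible}
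if $\widetilde\alpha_j\ge\beta_j$ for all $j$.

\begin{lemma}\label{lemsort}
The nondecreasing rearrangement is admissible.
\end{lemma}

\begin{proof}
Suppose that $a$ of the terms $\widetilde\alpha_1\le\ldots\le\widetilde\alpha_j$ come from the group
with denominator $l$, and $b=j-a$ from the other group. Then $l\widetilde\alpha_j\ge a$.
If $b>0$ then also $(k-l)\widetilde\alpha_j\ge r+b$, and adding gives $k\widetilde\alpha_j\ge r+j$.
If $b=0$ then $k\widetilde\alpha_j\ge pj\ge r+j-1$.
\end{proof}

Since $\mu(p,r)$ is known to exist, it can be identified from the moments of order divisible by $l$ alone.

\begin{theorem}\label{thmmellin}
For every admissible rearrangement,
\[
\mu(p,r)=\mathbf{b}(\widetilde\alpha_1,\beta_1,l)\circ\ldots\circ
\mathbf{b}(\widetilde\alpha_k,\beta_k,l)\circ\delta_{c(p)}.
\]
\end{theorem}

\begin{proof}
Let $X$ have law $\mu(p,r)$ and put $Y:=(X/c(p))^l$. Grouping factors by residue classes gives
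$(a)_{dn}=d^{dn}\prod_{j=0}^{d-1}\big(\frac{a+j}{d}\big)_n$.
Since $c(p)^l=k^kl^{-l}(k-l)^{l-k}$, we get from (\ref{raney})
\[
\mathbb{E}Y^n=\frac{A_{ln}(p,r)}{c(p)^{ln}}
=\frac{(r)_{kn}}{c(p)^{ln}\,(1)_{ln}\,(r+1)_{(k-l)n}}
=\prod_{j=1}^k\frac{(\beta_j)_n}{(\widetilde\alpha_j)_n}.
\]
Thus $Y$ has the moments, and hence the law, of a product of independent variables
$B_{\widetilde\alpha_j,\beta_j}$. Now write $X=c(p)Y^{1/l}$.
\end{proof}

\textbf{Remark.}
The theorem covers the particular rearrangement chosen in \cite{mpz}. There, with
$j_i:=\lfloor(i-1)p\rfloor+1$, the value $i/l$ is put in position $j_i$, $1\le i\le l$, and the second
group fills the other positions in order, so that $\widetilde\alpha_j=(r+j-i)/(k-l)$ for $j_i<j<j_{i+1}$.
For $j=j_i$ we have $k\beta_j\le r+(i-1)p\le ip$, that is $\beta_j\le i/l$.
For $j_i<j<j_{i+1}$ we have $k\beta_j>(i-1)p$, that is $l\beta_j>i-1$, whence $(k-l)\beta_j<r+j-i$.

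\section{Inverting the Mellin transform}\label{secmeijer}

Put $\Phi(s):=\prod_{j=1}^k\Gamma(\beta_j+s)/\Gamma(\alpha_j+s)$.
As $\sum_j(\alpha_j-\beta_j)=3/2$, Stirling's formula gives $\Phi(s)\sim s^{-3/2}$ as
$|s|\to\infty$, $\operatorname{Re}s\ge0$. The \textit{Meijer function} with these parameters
(see \cite[\S16.17]{olver}) is therefore given for $0<z<1$ by the absolutely convergent integral
\begin{equation}\label{meijerdef}
G(z)=G^{k,0}_{k,k}\left(\left.\begin{matrix}\alpha_1,\ldots,\alpha_k\\
\beta_1,\ldots,\beta_k\end{matrix}\,\right|z\right)
=\frac{1}{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}\Phi(s)z^{-s}\,ds.
\end{equation}

\begin{theorem}\label{thmmeijer}
For $0<x<c(p)$ and $z=x^l/c(p)^l$,
\[
W_{p,r}(x)=\frac{rp^r}{x\,(p-1)^{r+1/2}\sqrt{2\pi k}}\,G(z).
\]
\end{theorem}

\begin{proof}
Let $Y$ be as in the proof of Theorem~\ref{thmmellin}. By (\ref{beta}),
$\mathbb{E}Y^s=K\Phi(s)$ for $\operatorname{Re}s\ge0$, with a constant $K$.
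So $\log Y$ has the integrable characteristic function $K\Phi(\ii t)$, and by Fourier inversion
its continuous density at the point $\log z$ is $KG(z)$. By Theorem~\ref{thmmain} this density
also equals $xW_{p,r}(x)/l$. To find $K$ we use Stirling's formula:
\[
A_m(p,r)=\frac{r\,\Gamma(mp+r)}{m!\,\Gamma(mq+r+1)}
\sim\frac{rp^{r-1/2}}{\sqrt{2\pi}\,q^{r+1/2}}\,\frac{c(p)^m}{m^{3/2}}.
\]
Letting $n\to\infty$ in $K\Phi(n)=A_{ln}(p,r)/c(p)^{ln}$ gives
$lK=rp^r/\big(q^{r+1/2}\sqrt{2\pi k}\big)$.
\end{proof}

As in \cite{mpz}, the hypergeometric form is an instance of Slater's expansion \cite[(16.17.2)]{olver}.

\begin{corollary}
In Theorem~\ref{thmmeijer} one may substitute
\[
G(z)=\sum_{h=1}^k\frac{\prod_{j\ne h}\Gamma(\beta_j-\beta_h)}{\prod_{j}\Gamma(\alpha_j-\beta_h)}\,
z^{\beta_h}\,{}_kF_{k-1}\left(\left.\begin{matrix}\{1+\beta_h-\alpha_j\}_{j=1}^k\\
\{1+\beta_h-\beta_j\}_{j\ne h}\end{matrix}\,\right|z\right).
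\]
\end{corollary}

\begin{proof}
By the reflection formula, $\Phi(s)=O(|s|^{-3/2})$ also on large left semicircles which keep a
fixed distance from the points $-\beta_h-n$, $n\ge0$. So the contour in (\ref{meijerdef}) can be
closed to the left. The poles are simple, since no two $\beta_j$ differ by an integer.
By $\Gamma(a-n)=(-1)^n\Gamma(a)/(1-a)_n$, the residue at $-\beta_h-n$ is the $n$th term
of the $h$th summand.
\end{proof}

\section{Some elementary densities}

The point $u=u(\varphi)$ in (\ref{density}) solves $u^p=x(u-1)$ and lies in the upper half-plane.
This accounts for the elementary densities listed in \cite{mpz}, without hypergeometric identities.

For $p=2$ we have $u=2\cos\varphi\,e^{\ii\varphi}$ and $x=4\cos^2\varphi$, so
\[
W_{2,r}(x)=\frac{x^{r/2-1}}{\pi}\sin\left(r\arccos\frac{\sqrt{x}}{2}\right),\qquad 0<x<4.
\]

For $p=3$ and $0<x<27/4$, Cardano's formula shows that $u$ equals
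\[
U(x):=\frac{a_++a_-}{2}+\ii\sqrt3\,\frac{a_+-a_-}{2},\qquad
a_\pm:=\sqrt[3]{\frac x2\left(1\pm\sqrt{1-\frac{4x}{27}}\right)}.
\]
Therefore $W_{3,r}(x)=\im\big(U(x)^r\big)/(\pi x)$, and for $r=1,2$ this is
$\sqrt3\,(a_+^r-a_-^r)/(2\pi x)$.

For $p=3/2$ the point $v:=x/u^{1/2}=u/(u-1)$ lies in the lower half-plane and solves
$v^3=x^2(v-1)$. Hence $v=\overline{U(x^2)}$ and
\[
W_{3/2,r}(x)=\frac{1}{\pi x}\im\left[\Big(x\big/\,\overline{U(x^2)}\Big)^{2r}\right],
\qquad 0<x<\frac{3\sqrt3}{2}.
\]

\end{document}
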